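\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}{\mathbb{T}^N}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\Hh}{\overline{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\ep}{\epsilon}
\newcommand{\Rm}{\noindent\textbf{Remark:}\ }

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short proof of the Large Deviation Principle for entropy penalized Mather measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a Lagrangian on $\tn\times\rn$ with a unique Mather measure, whose support is the Aubry set. Let $\mu_{\ep,h}$ be the entropy penalized Mather measure with temperature $\ep$ and time step $h$. Gomes, Lopes and Mohr proved large deviation bounds for $\ep\ln\mu_{\ep,h}(A)$ as $\ep,h\to0$, with deviation function $I(x,v)=L(x,v)+\nabla\phi_0(x)\cdot v-\Hh_0$, where $\phi_0$ solves the Hamilton-Jacobi equation. We give a short proof, based on the monotonicity of the chord slopes of a concave function and on one exponential moment. It needs no discrete Aubry-Mather theory and no relation between $\ep$ and $h$. It gives the bounds for all closed and all open sets, with a single rate function, equal to $I$ over the projected Aubry set and to $+\infty$ elsewhere. We also recover their large deviation principles at the scale $\ep h$ and for fixed $h$.
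\end{abstract}

\section{Introduction}

The approach of Gibbs-like measures to an action minimizing measure has been studied in many settings, among them Lagrangian dynamics \cite{A}, shifts of finite type \cite{BLT} and continuous time Markov chains \cite{LN}. This note concerns the large deviation principle of Gomes, Lopes and Mohr \cite{GLM} for the entropy penalized method of Gomes and Valdinoci \cite{GV}.

A Mather measure \cite{Mat,Man} minimizes $\int L\,d\mu$ among the probabilities on $\tn\times\rn$ that are invariant under the Euler-Lagrange flow. We call the minimum $\Hh_0$. For $s\neq0$ and a function $u$ on $\tn$, write
\[
\delta_su(x,v)=\frac{u(x+sv)-u(x)}{s}.
\]
The discrete problem with time step $h$ \cite{Gom} replaces the invariant probabilities by the set $\mathcal M_h$ of holonomic ones, those for which $\int\delta_hu\,dm=0$ for all $u\in C(\tn)$. The entropy penalized problem asks for the density $m\in\mathcal M_h$, of finite action, that minimizes
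\begin{equation}\label{problem}
\int L\,dm+\ep S[m],\qquad
S[m]=\int m(x,v)\ln\frac{m(x,v)}{\int m(x,v')\,dv'}\,dx\,dv .
\end{equation}
Its solution is denoted by $\mu_{\ep,h}$.

Suppose that the Mather measure $\mu$ is unique and that its support is the Aubry set. Let $\pi_1(x,v)=x$ and $\Aa=\pi_1(\supp\mu)$, and let $\phi_0$ be the viscosity solution of the Hamilton-Jacobi equation. Put
\[
I(x,v)=L(x,v)+\nabla\phi_0(x)\cdot v-\Hh_0,\qquad A_1=A\cap(\Aa\times\rn).
\]
The main result, Theorem \ref{main} below, says that
\begin{align*}
\limsup_{\ep,h\to0}\ \ep\ln\mu_{\ep,h}(A)&\le-\inf_{A_1}I\qquad\text{for closed }A,\\
\liminf_{\ep,h\to0}\ \ep\ln\mu_{\ep,h}(A)&\ge-\inf_{A_1}I\qquad\text{for open }A.
\end{align*}
This contains the main theorem of \cite{GLM}, Theorem 11 in the numbering of the arXiv version. There $A$ is bounded and at a positive distance from $\supp\mu$, the limit is taken along a selected sequence, and the upper bound is the weaker $-\inf_AI$.

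The proof in \cite{GLM}, the only one we know, first lets $\ep\to0$ and then $h\to0$, by means of convergence theorems from \cite{GV} and \cite{Gom}, and extracts a diagonal sequence. It handles difference quotients with a nonsmooth mean value theorem. It then estimates the $x$-marginal of $\mu_{\ep,h}$ pointwise, under the condition $h\ge\ep$. We replace these steps by three observations.

\begin{enumerate}
\item[(a)] For each $x$, the conditional law of $v$ has mass one. Laplace's method turns this identity into the Hamilton-Jacobi equation, so the joint limit can be taken in one step.
\item[(b)] The difference quotients converge because chord slopes of concave functions are monotone.
\item[(c)] The $x$-marginal needs no fine estimate, since it can be integrated out. What remains is one exponential moment. Chebyshev's inequality turns it into the upper bound. Jensen's inequality turns it into $\mu_{\ep,h}\rightharpoonup\mu$, which gives the lower bound.
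\end{enumerate}

Several ingredients come from earlier work. The formula for $\mu_{\ep,h}$ in terms of two eigenfunctions is from \cite{GV,GLM}; compare \cite{A}. The Cauchy-Schwarz step in Lemma \ref{semi} is also theirs, although we apply it directly to the eigenfunction and not inside a fixed point argument. Lemma \ref{chords}(b) is a form of \cite[Theorem 8]{GLM}, and its proof is classical convex analysis \cite[\S24]{Ro}. As in \cite{GLM}, the lower bound comes from the mass that $\mu$ gives to neighborhoods of points of $\Aa$. For the limit $h\to0$ without entropy, see \cite{Gom,ST,CM}. We quote only the Krein-Rutman theorem and three standard facts of weak KAM theory, which involve neither $\ep$ nor $h$.

Sections \ref{setting} and \ref{joint} contain the whole proof of the main theorem. Section \ref{fixed} treats $\ep\to0$ with $h$ fixed, and is not needed for it.

\section{The entropy penalized problem and its eigenfunctions}\label{setting}

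As in \cite{GLM}, the Lagrangian $L:\tn\times\rn\to\mathbb R$ is of class $C^2$ and satisfies:
\begin{enumerate}
\item $L(x,v)/|v|\to+\infty$ as $|v|\to\infty$, uniformly in $x$;
\item the Hessian of $L$ in $v$ is positive definite;
\item $L(x+y,v-z)+L(x-y,v+z)-2L(x,v)\le C|y|^2+\Gamma|z|^2$, for constants $C,\Gamma>0$ and all $x,y,v,z$.
\end{enumerate}
We put $\kappa=C+\Gamma$ and $H(p,x)=\sup_v(-p\cdot v-L(x,v))$. Functions on $\tn$ are identified with periodic functions on $\rn$. Throughout, $0<\ep<1$ and $0<h\le1$.

\medskip
\noindent\textbf{Assumption:} In Sections \ref{setting} and \ref{joint}, the Mather measure $\mu$ is unique and its support is the Aubry set. This holds for generic $L$ \cite{Man,CP}.
\medskip

These are the facts that we use from weak KAM theory.

\begin{enumerate}
\item[(K1)] Let $\nu$ be a probability with $\int|v|\,d\nu<\infty$ and $\int\nabla g(x)\cdot v\,d\nu=0$ for all $g\in C^1(\tn)$. If $\int L\,d\nu\le\Hh_0$, then $\nu$ is a Mather measure \cite{Man,FS,Be}.
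\item[(K2)] Each of the equations
\begin{equation}\label{HJ}
H(\nabla u,x)=-c,\qquad H(-\nabla u,x)=-c
\end{equation}
has a viscosity solution on $\tn$ exactly when $c=\Hh_0$ \cite{Fa}. A semiconcave function that satisfies one of them almost everywhere solves it in the viscosity sense \cite[\S5.3]{CS}.
\item[(K3)] When the Mather measure is unique, the respective solutions $\phi_0$ and $\bar\phi_0$ of \eqref{HJ} are unique up to constants. Their sum differs by a constant from the Peierls barrier on the diagonal, so it is minimal exactly on the projected Aubry set $\Aa$ \cite[\S4-8]{CI}, \cite[\S5.3]{Fa}.
\end{enumerate}
We fix the constants by $\phi_0(0)=0$ and $\min w_0=0$, where $w_0=\phi_0+\bar\phi_0$. Thus $\Aa=\{w_0=0\}$. Let $D$ be the set of points where the Lipschitz function $\phi_0$ is differentiable. It has full Lebesgue measure, and $I$ is defined on $D\times\rn$.

\medskip
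We now construct $\mu_{\ep,h}$. The operator $\varphi\mapsto\int e^{-L(x,v)/\ep}\varphi(x+hv)\,dv$ has a continuous and strictly positive kernel on $\tn\times\tn$. Its transpose is the operator of the same form for $\bar L(x,v)=L(x+hv,-v)$. By the Krein-Rutman theorem \cite{KR}, the two operators have strictly positive continuous eigenfunctions with a common positive eigenvalue. Write the eigenfunctions as $e^{-\phi/(\ep h)}$ and $e^{-\bar\phi/(\ep h)}$, where $\phi=\phi_{\ep,h}$ and $\bar\phi=\bar\phi_{\ep,h}$, and write the eigenvalue as $e^{-\Hh_{\ep,h}/\ep}$. Then, for every $x$,
\begin{equation}\label{eigen}
\Hh_{\ep,h}=-\ep\ln\int e^{-(L+\delta_h\phi)(x,v)/\ep}\,dv
=-\ep\ln\int e^{-(\bar L+\delta_h\bar\phi)(x,v)/\ep}\,dv .
\end{equation}
Define
\[
w=\phi+\bar\phi,\qquad \theta=e^{-w/(\ep h)},\qquad f=L+\delta_h\phi-\Hh_{\ep,h},
\]
and normalize by $\phi(0)=0$ and $\int\theta\,dx=1$.

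\begin{proposition}[\cite{GV,GLM}]\label{formula}
The unique minimizer of \eqref{problem} is
\[
\mu_{\ep,h}(x,v)=\theta(x)\,e^{-f(x,v)/\ep},
\]
and its $x$-marginal is $\theta$.
\end{proposition}

\begin{proof}
Under this density, the two identities in \eqref{eigen} say that $x$ and $x+hv$ both have law $\theta$. So it belongs to $\mathcal M_h$, and its action is finite by superlinearity. If $m$ is a competitor with $x$-marginal $\rho$, then $\int\delta_h\phi\,dm=0$, and therefore
\[
\int L\,dm+\ep S[m]-\Hh_{\ep,h}=\ep\int m\ln\frac{m}{\rho\,e^{-f/\ep}}\,dx\,dv .
\]
The right side is $\ep$ times a relative entropy. It is nonnegative, and vanishes only for $m=\rho\,e^{-f/\ep}$. In that case holonomy makes $\rho$ stationary for a Markov kernel with positive continuous density on $\tn$. Such a kernel has only one stationary law, so $\rho=\theta$.
\end{proof}

\begin{lemma}\label{semi}
If $u$ is $\phi_{\ep,h}$ or $\bar\phi_{\ep,h}$, then $u(x)-\frac\kappa2|x|^2$ is concave on $\rn$.
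\end{lemma}

\begin{proof}
Let $\ell$ be $L$ or $\bar L$ accordingly, and let $G(x,v)=h\ell(x,v)+u(x+hv)$. By \eqref{eigen}, $e^{-u(x)/(\ep h)}$ is a constant multiple of $\int e^{-G(x,v)/(\ep h)}dv$. Put
\[
\omega(y)=\max_x\,[u(x+y)+u(x-y)-2u(x)].
\]
Apply hypothesis (3) with increments $(y,y)$ if $\ell=L$, and with increments $((1-h)y,-y)$ if $\ell=\bar L$. In both cases,
\[
G(x+y,v-y)+G(x-y,v+y)-2G(x,v)\le a:=h\kappa|y|^2+\omega((1-h)y).
\]
The Cauchy-Schwarz inequality and the translation invariance of $dv$ then give
\[
e^{-u(x)/(\ep h)}\le e^{a/(2\ep h)}\,e^{-u(x+y)/(2\ep h)}\,e^{-u(x-y)/(2\ep h)} .
\]
That is, $\omega(y)\le h\kappa|y|^2+\omega((1-h)y)$. Since $\omega$ is continuous and $\omega(0)=0$, iteration yields
\[
\omega(y)\le h\kappa|y|^2\sum_{j\ge0}(1-h)^{2j}\le\kappa|y|^2 .
\]
So the continuous function $u-\frac\kappa2|x|^2$ is midpoint concave, hence concave.
\end{proof}

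\begin{lemma}\label{chords}
Let $u_n$ be periodic functions such that $u_n-\frac\kappa2|x|^2$ is concave.

(a) Each $u_n$ is Lipschitz with constant $\kappa\sqrt N$.

(b) Suppose that $u_n\to u$ uniformly and that $u$ is differentiable at $x$. If $(x_n,v_n)\to(x,v)$ and $h_n\to0^+$, then $\delta_{h_n}u_n(x_n,v_n)\to\nabla u(x)\cdot v$.
\end{lemma}

\begin{proof}
By concavity, $\delta_su_n(x,v)-\frac\kappa2s|v|^2$ is a nonincreasing function of $s\ne0$. Hence, for $0<s\le t$,
\[
\delta_tu_n-\kappa t|v|^2\ \le\ \delta_su_n\ \le\ \delta_{-t}u_n+\kappa t|v|^2 .
\]
For (a), take $t=1$ and let $v$ be a coordinate vector. Periodicity gives $\delta_{\pm1}u_n=0$, so $|\delta_su_n|\le\kappa$. For (b), evaluate at $(x_n,v_n)$ with $s=h_n$, let $n\to\infty$, and then let $t\to0$.
\end{proof}

Since $\theta$ is a continuous probability density on $\tn$, it takes the value $1$, so $w$ has a zero. Together with $\phi(0)=0$ and the two lemmas, this shows that the functions $\phi_{\ep,h}$ and $\bar\phi_{\ep,h}$ form a relatively compact subset of $C(\tn)$.

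\begin{lemma}[Laplace's method]\label{laplace}
Let $g_n(x,v)$ be continuous functions on $\tn\times\rn$, or on just one of the two factors. Suppose that $g_n\to g$ locally uniformly and $g_n\ge|v|-M$, and let $\ep_n\to0^+$. Then, for every Borel set $A$,
\[
\limsup_n\ \ep_n\ln\int_Ae^{-g_n/\ep_n}\le-\inf_Ag .
\]
If $A$ is open, the limit exists and equals $-\inf_Ag$.
\end{lemma}

\begin{proof}
The hypotheses imply $\inf_Ag_n\to\inf_Ag$. On $A$ the integrand is at most $e^{-(1/\ep_n-1)\inf_Ag_n}\,e^{M-|v|}$, which gives the inequality. If $A$ is open and $b>\inf_Ag$, then $g_n\le b$ on a fixed ball in $A$ for all large $n$, which gives the reverse bound.
\end{proof}

\begin{theorem}\label{limit}
As $\ep,h\to0$, we have $\Hh_{\ep,h}\to\Hh_0$, and $\phi_{\ep,h}\to\phi_0$ and $\bar\phi_{\ep,h}\to\bar\phi_0$ uniformly. Moreover, $\Aa\subset D$.
\end{theorem}

\begin{proof}
By compactness, it suffices to consider a sequence $(\ep_n,h_n)\to0$ along which the two functions converge uniformly, say to $u$ and $\bar u$. These limits are semiconcave.

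Let $u$ be differentiable at $x$. By Lemma \ref{chords} and superlinearity, the functions $v\mapsto(L+\delta_{h_n}\phi_{\ep_n,h_n})(x,v)$ are bounded below by $|v|-M$, for some $M$, and converge locally uniformly to $L(x,v)+\nabla u(x)\cdot v$. Applying Lemma \ref{laplace} to \eqref{eigen}, we get
\[
\lim_n\Hh_{\ep_n,h_n}=\min_v\,[L(x,v)+\nabla u(x)\cdot v]=-H(\nabla u(x),x).
\]
The left side does not depend on $x$. By (K2) it equals $\Hh_0$, and $u$ solves the first equation in \eqref{HJ}. Since $\bar L(x,v)\to L(x,-v)$ locally uniformly, the same argument shows that $\bar u$ solves the second. We have $u(0)=0$, and Lemma \ref{laplace} applied to $\int\theta\,dx=1$ gives $\min(u+\bar u)=0$. By (K3), $u=\phi_0$ and $\bar u=\bar\phi_0$.

Finally, at a point of $\Aa$ the semiconcave function $\phi_0$ is touched from below by the semiconvex function $-\bar\phi_0$. So it is differentiable there.
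\end{proof}

\section{Large deviations: $\ep$ and $h$ tend to zero}\label{joint}

Fix an arbitrary sequence $(\ep_n,h_n)\to0$, and write $\mu_n$, $\theta_n$, $w_n$, $f_n$, $\Hh_n$ for the corresponding objects. Lemmas \ref{semi} and \ref{chords}, Theorem \ref{limit} and superlinearity give a constant $M$ such that
\begin{align}
&f_n(x,v)\ge|v|-M\quad\text{for all } n,x,v,\label{coercive}\\
&f_n(x_n,v_n)\to I(x,v)\quad\text{whenever }(x_n,v_n)\to(x,v)\in D\times\rn.\label{cont}
\end{align}
The same holds along subsequences. Because $\theta_n$ is a probability density, \eqref{coercive} yields the exponential moment
\begin{equation}\label{moment}
\int e^{(1/\ep_n-1)f_n}\,d\mu_n=\int\theta_n(x)\,e^{-f_n(x,v)}\,dx\,dv\le K:=\int e^{M-|v|}\,dv .
\end{equation}

\begin{corollary}\label{weak}
The measures $\mu_n$ converge weakly to $\mu$.
\end{corollary}

\begin{proof}
By holonomy, and by Jensen's inequality applied to \eqref{moment},
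\[
\int L\,d\mu_n-\Hh_n=\int f_n\,d\mu_n\le\frac{\ep_n}{1-\ep_n}\ln K .
\]
Thus $\limsup_n\int L\,d\mu_n\le\Hh_0$. By superlinearity, the $\mu_n$ are tight and $|v|$ is uniformly integrable. Let $\nu$ be a weak limit point. Since $L$ is bounded below, $\int L\,d\nu\le\Hh_0$. For $g\in C^1(\tn)$, we have $\delta_{h_n}g\to\nabla g(x)\cdot v$ locally uniformly and $|\delta_{h_n}g|\le\|\nabla g\|_\infty|v|$. So $\int\delta_{h_n}g\,d\mu_n=0$ passes to the limit as $\int\nabla g(x)\cdot v\,d\nu=0$. By (K1) and uniqueness, $\nu=\mu$.
\end{proof}

\begin{theorem}\label{main}
Let $A\subset\tn\times\rn$ and $A_1=A\cap(\Aa\times\rn)$, with the convention $\inf\emptyset=+\infty$.

(a) If $A$ is closed, then
\[
\limsup_{\ep,h\to0}\ \ep\ln\mu_{\ep,h}(A)\le-\inf_{A_1}I .
\]

(b) If $A$ is open, then
\[
\liminf_{\ep,h\to0}\ \ep\ln\mu_{\ep,h}(A)\ge-\inf_{A_1}I .
\]
The same bounds hold for relatively closed and relatively open subsets of $D\times\rn$, respectively.
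\end{theorem}

\begin{proof}
(a) Let $b<\inf_{A_1}I$ be a real number, and let
\[
A^n=\{(x,v)\in A:\ w_n(x)\le\sqrt{h_n}\}.
\]
For large $n$ we have $f_n>b$ on $A^n$. Otherwise there are points $(x_n,v_n)\in A^n$ with $f_n(x_n,v_n)\le b$, for infinitely many $n$. By \eqref{coercive} they accumulate at some $(x,v)\in A$. Then $w_0(x)=0$, so $(x,v)\in A_1$, and \eqref{cont} gives $I(x,v)\le b$, a contradiction.

Over $A\setminus A^n$ the marginal satisfies $\theta_n\le e^{-1/(\ep_n\sqrt{h_n})}$. On $A^n$ we apply Chebyshev's inequality to \eqref{moment}. Together,
\[
\mu_n(A)\le e^{-1/(\ep_n\sqrt{h_n})}+Ke^{-(1/\ep_n-1)b},
\]
and hence $\limsup_n\ep_n\ln\mu_n(A)\le-b$.

(b) Let $(x_0,v_0)\in A_1$ and $b>I(x_0,v_0)$. By \eqref{cont}, there are open balls $B\ni x_0$ and $B'\ni v_0$ such that $B\times B'\subset A$ and $f_n\le b$ on $B\times B'$ for all large $n$. Therefore
\[
\mu_n(A)\ge e^{-b/\ep_n}\,|B'|\int_B\theta_n\,dx=e^{-b/\ep_n}\,|B'|\,\mu_n(B\times\rn).
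\]
By Corollary \ref{weak}, $\liminf_n\mu_n(B\times\rn)\ge\mu(B\times\rn)$, which is positive because $x_0\in\pi_1(\supp\mu)$. Hence $\liminf_n\ep_n\ln\mu_n(A)\ge-b$.

For the last assertion, recall that $D$ has full measure and contains $\Aa$. So intersecting $A$ with $D\times\rn$ changes neither $\mu_{\ep,h}(A)$ nor $A_1$.
\end{proof}

\Rm Since $\inf_{A_1}I\ge\inf_AI$ for $A\subset D\times\rn$, part (a) implies the upper bound of \cite[Theorem 11]{GLM}. Part (b) is the lower bound of that theorem.

\medskip
Sets that stay away from $\Aa\times\rn$ have much smaller measure. The right scale for them is $\ep h$, as in \cite[Theorem 12]{GLM}.

\begin{theorem}\label{fast}
For every Borel set $A$,
\[
\limsup_{\ep,h\to0}\ \ep h\ln\mu_{\ep,h}(A)\le-\inf_{\pi_1(A)}(\phi_0+\bar\phi_0).
\]
If $A$ is open in $\tn\times\rn$ or in $D\times\rn$, the limit exists and equals the right side.
\end{theorem}

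\begin{proof}
We have $\mu_n(A)\le\sup_{\pi_1(A)}\theta_n$, and $w_n\to w_0$ uniformly. This gives the inequality. The $f_n$ are uniformly bounded on bounded sets, so
\[
-\ep_nh_n\ln\mu_n(x,v)=w_n(x)+h_nf_n(x,v)\to w_0(x)
\]
locally uniformly. If $A$ is open in either sense, it contains almost all of a small ball around each of its points. Integrating over such balls gives the reverse bound.
\end{proof}

\noindent\textbf{Example.} Let $L=\frac12|v|^2-U(x)$, where $U\in C^2(\tn)$ has a single maximum point $x_0$. Then $\Aa=\{x_0\}$, $\nabla\phi_0(x_0)=0$ and $I=\frac12|v+\nabla\phi_0(x)|^2$. The rate in Theorem \ref{main} is $\frac12|v|^2$ over $x_0$, and $+\infty$ elsewhere.

Let $A$ be the union of two small open balls. Center one at $(x_0,v_0)$ with $v_0\ne0$, and the other at $(x_1,-\nabla\phi_0(x_1))$ with $x_1\in D\setminus\{x_0\}$. Then $\inf_AI=0$, but part (a), applied to the closure of $A$, shows that $\mu_{\ep,h}(A)$ is exponentially small. So $A_1$ cannot be replaced by $A$ in part (b). The summary in the introduction of \cite{GLM} must be read with $A_1$, as in their Theorem 11.

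\section{Large deviations: $h$ fixed and the discrete time problem}\label{fixed}

Fix $h\in(0,1]$ and let $\Hh_h=\min_{\mathcal M_h}\int L\,dm$. In place of the earlier assumption, suppose that this minimum is attained by only one measure $\mu_h$. This is part of the genericity condition used in \cite{GLM} for fixed $h$. The next argument is a standard one in weak KAM theory; compare \cite{Fa}.

\begin{lemma}\label{unique}
Let $u\in C(\tn)$ satisfy $\min_v(L+\delta_hu)(x,v)=c$ for all $x$. Then $c=\Hh_h$, and $u$ is unique up to a constant. The same is true with $\bar L$ in place of $L$.
\end{lemma}

\begin{proof}
Integration against $\mu_h$ gives $c\le\Hh_h$. Starting from any $x_0$, choose $v_k$ attaining the minimum at $x_k$, and put $x_{k+1}=x_k+hv_k$. The $v_k$ are bounded, by superlinearity. By telescoping, any limit of the empirical measures of $(x_k,v_k)$ is holonomic and has action $c$. Thus $c=\Hh_h$, and the limit is $\mu_h$. In particular, $\pi_1(\supp\mu_h)$ lies in the closure of $\{x_k\}$.

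If $u'$ is another solution, then $\delta_h(u'-u)(x_k,v_k)\ge0$, so $u'-u$ is nondecreasing along $(x_k)$. Taking $x_0$ to be a maximum point, we see that $u'-u$ equals its maximum on $\pi_1(\supp\mu_h)$. Exchanging $u$ and $u'$, it also equals its minimum there. So it is constant.

The involution $(x,v)\mapsto(x+hv,-v)$ preserves $\mathcal M_h$ and carries $L$ to $\bar L$. Hence the same proof applies to $\bar L$.
\end{proof}

\begin{theorem}
As $\ep\to0$, the functions $\phi_{\ep,h}$ and $\bar\phi_{\ep,h}$ converge uniformly, to limits $\phi_h$ and $\bar\phi_h$. Put
\[
I_h(x,v)=\frac{\bar\phi_h(x)+\phi_h(x+hv)}{h}+L(x,v)-\Hh_h .
\]
Then $\limsup_{\ep\to0}\ep\ln\mu_{\ep,h}(A)\le-\inf_AI_h$ for every Borel set $A$. If $A$ is open, the limit exists and equals $-\inf_AI_h$.
\end{theorem}

\begin{proof}
Let $(u,\bar u)$ be a uniform limit point of $(\phi_{\ep,h},\bar\phi_{\ep,h})$. By \eqref{eigen} and Lemma \ref{laplace}, $u$ and $\bar u$ satisfy the equations of Lemma \ref{unique} for $L$ and $\bar L$, with $c$ the corresponding limit of $\Hh_{\ep,h}$. As before, $u(0)=0$ and $\min(u+\bar u)=0$. So the limit point is unique, and $\Hh_{\ep,h}\to\Hh_h$.

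It follows that $-\ep\ln\mu_{\ep,h}(x,v)=w(x)/h+f(x,v)$ converges to $I_h$ locally uniformly. For small $\ep$ it is bounded below by $|v|-M$, for some $M$. Lemma \ref{laplace} finishes the proof.
\end{proof}

\end{document}
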